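\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\fk}[1]{{\mathfrak{#1}}}
\newcommand{\id}{{\bf 1}}

\title[The identity in boundary $C^*$-algebras]
{On the class of the identity in boundary $C^*$-algebras of $\widetilde A_2$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L80; secondary 51E24}
\keywords{affine building, boundary, K-theory, harmonic measure}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an $\widetilde A_2$ group of Tits type, acting on a building of order $q$ with Furstenberg boundary $\Omega$. A short proof is given of the theorem that $[\id]\in K_0(C(\Omega)\rtimes\Gamma)$ has order $q-1$ when $q\not\equiv1\pmod 3$. The upper bound comes from $q$ explicit isometries, and the lower bound from the harmonic measure on $\Omega$. Higher rank Cuntz-Krieger algebras are not used. A supplementary argument shows that the order is $(q-1)/3$ when $q\equiv1\pmod3$.
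\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a building of type $\widetilde A_2$ and order $q$. Let $\Gamma$ be an $\widetilde A_2$ group acting on $\Delta$, so that the action rotates types and is simply transitive on vertices. Among such groups are the groups of \textit{Tits type}, which are lattices in $\mathrm{PGL}_3(\bb F_q((X)))$ \cite{cmsz}. The action of $\Gamma$ on the Furstenberg boundary $\Omega$ of $\Delta$ gives rise to the full crossed product $\fk A_\Gamma=C(\Omega)\rtimes\Gamma$. Robertson and Steger \cite{rs3} conjectured that the class $[\id]$ of the identity in $K_0(\fk A_\Gamma)$ always has order $(q-1)/\gcd(3,q-1)$.

This article gives a direct proof of the following case of the conjecture. It is the main theorem of King and Robertson \cite{kr}, and it also appears in an earlier preprint of Vdovina \cite{vd}.

\begin{theorem}\label{main}
If $\Gamma$ is of Tits type and $q\not\equiv1\pmod3$, then $[\id]$ has order $q-1$ in $K_0(\fk A_\Gamma)$.
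\end{theorem}

Both \cite{kr} and \cite{vd} prove that $(q-1)[\id]=0$ and quote the lower bound from \cite{rs3}. That bound is the long part of the existing proof. It depends on identifying $\fk A_\Gamma$ with the rank two Cuntz-Krieger algebra of a tiling system \cite{rs2}, and then computing the K-theory of such algebras from their transition matrices \cite{rs3}.

Here both bounds are proved from standard properties of sectors and the Pimsner-Voiculescu sequence. In Section \ref{upper}, the fact that opposite sides of a rhombus are parallel yields $q$ isometries in $\fk A_\Gamma$ whose range projections add up to $\id$. In Section \ref{lower}, the fact that equivalent sectors merge yields an AF algebra, and the lower bound is read off from a measure. The ideas retained from earlier work are identified in Remark \ref{credit}.

Section \ref{extra}, which is not needed for Theorem \ref{main}, proves the conjecture for the remaining groups of Tits type. For these it was checked by computer in \cite{kr} when $q\le31$.

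\section{Background}

\subsection{$\widetilde A_2$ groups}

Let $(P,L)$ be a projective plane of order $q$, let $\lambda:P\to L$ be a bijection, and put $N=\#P=q^2+q+1$. A \textit{triangle presentation} is a set $\cl T\subset P^3$, closed under cyclic permutations, such that a pair $(x,y)$ extends to one triple $(x,y,z)\in\cl T$ if $y\in\lambda(x)$, and to none otherwise. By \cite[I, Section 3]{cmsz}, the $\widetilde A_2$ groups are the groups
\[
\Gamma=\langle\, g_x\ (x\in P)\mid g_xg_yg_z=1 \text{ for } (x,y,z)\in\cl T\,\rangle .
\]
The building $\Delta$ has vertex set $\Gamma$, directed edges $(v,vg_x)$, and chambers $\{v,vg_x,vg_xg_y\}$ with $y\in\lambda(x)$. The group acts by left multiplication. We write $o$ for its identity element, viewed as a vertex.

For the group of \textit{Tits type} \cite[I, Section 4]{cmsz}, $P$ is the cyclic group $\bb F_{q^3}^\times/\bb F_q^\times$. If $D\subset P$ is the set of $q+1$ classes of trace zero, then
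\[
\lambda(x)=xD,\qquad \cl T=\{(x,x\xi,x\xi^{q+1}):x\in P,\ \xi\in D\}.
\]

\subsection{The boundary}

Each apartment of $\Delta$ is a plane tiled by equilateral triangles, and a \textit{sector} is a cone of angle $\pi/3$ in an apartment, made up of chambers. Two sectors are equivalent if they share a subsector, and $\Omega$ is the set of equivalence classes. We use the following standard facts. For $n\in\bb Z^2$, write $\sigma(n)=n_1+n_2$.

\smallskip
\noindent\textbf{(B1)} \cite[Theorem 9.6]{ron}, \cite[Section 2]{cms}. Each $\omega\in\Omega$ has one representative $[v,\omega)$ based at each vertex $v$. Denote its vertices by $v_n(\omega)$, $n\in\bb Z_+^2$, the first coordinate being measured along the wall which is directed away from $v$. The maps $\omega\mapsto v_n(\omega)$ are locally constant. For fixed $v$, the sets
\[
\Omega(v,w)=\{\omega: w\in[v,\omega)\}
\]
are a base of compact open sets for $\Omega$. Those for which $w$ has coordinates $(k,k)$ partition $\Omega$, and any compact open set is a union of these once $k$ is large.

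\smallskip
\noindent\textbf{(B2)} \cite[Lemma 9.4]{ron}. Given a chamber and $\omega\in\Omega$, some apartment contains both the chamber and a sector of class $\omega$. By (B1), the sectors $[v,\omega)$ based at vertices of this apartment lie in it and are translates of one another.

\smallskip
\noindent\textbf{(B3)} \cite[Section 2]{cms}, \cite[Section 3]{par}. Each $\omega$ has a \textit{height function} $h:\Gamma\to\bb Z^2$, unique up to an additive constant, satisfying $h(v_n(\omega))=h(v)+n$ for all $v$ and $n$. The differences $h(w)-h(v)$ are locally constant in $\omega$.

\smallskip
\noindent\textbf{(B4)} \cite[Section 2]{cms}, \cite[Theorem 3.17]{par}. Each vertex $v$ has a \textit{harmonic measure} $\nu_v$ on $\Omega$. This is the probability measure for which
\[
\nu_v(\Omega(v,w))=\frac{q^{3-2\sigma(n)}}{(q+1)N}\qquad\text{if } w=v_n(\omega) \text{ with } n_1,n_2\ge1 .
\]
It satisfies $\nu_{\gamma v}(\gamma E)=\nu_v(E)$ for $\gamma\in\Gamma$, and $\dfrac{d\nu_w}{d\nu_v}(\omega)=q^{2\sigma(h(w)-h(v))}$.

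\smallskip
In a crossed product, elements of $\Gamma$ are identified with the corresponding unitaries. The characteristic function of a set $U$ is denoted by $\chi_U$.

\section{The isometries $s_\eta$}\label{upper}

Let $p_x\in\fk A_\Gamma$ be the characteristic function of $\Omega(o,g_x)$. A sector has exactly one edge directed away from its base vertex, so
\begin{equation}\label{vertex}
\sum_{x\in P}p_x=\id .
\end{equation}
One further relation is needed.

\begin{lemma}\label{rhombus}
If $(x,y,z)\in\cl T$ then
\begin{equation}\label{rh}
p_z=\sum_{y'\in\lambda(x)\setminus\{y\}}g_y^{-1}p_{y'}g_y .
\end{equation}
\end{lemma}

\begin{proof}
The vertices $o$, $u=g_z$ and $v=g_zg_x=g_y^{-1}$ form a chamber. The other $q$ chambers on the edge $(u,v)$ have third vertices $vg_{y'}$, where $y'\in\lambda(x)\setminus\{y\}$. The sets $\Omega(v,vg_{y'})$ are disjoint, and (\ref{rh}) says that their union is $\Omega(o,u)$.

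Fix $\omega$, and apply (B2) to the chamber $\{o,u,v\}$. The resulting apartment contains $[o,\omega)$, $[v,\omega)$ and exactly one of these $q$ vertices $vg_{y'}$, say $w$ (Figure \ref{fig}). The translation taking $o$ to $v$ takes $u$ to $w$ and $[o,\omega)$ to $[v,\omega)$. So $u\in[o,\omega)$ if and only if $w\in[v,\omega)$, as required.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\node (o) at (-1.56,0) {$o$};
\node (u) at (0,0.9) {$u$};
\node (v) at (0,-0.9) {$v$};
\node (w) at (1.56,0) {$w$};
\draw[->,very thick] (o) -- node[above left] {$z$} (u);
\draw[->] (u) -- node[left] {$x$} (v);
\draw[->] (v) -- node[below left] {$y$} (o);
\draw[->,very thick] (v) -- node[below right] {$y'$} (w);
\draw[->] (w) -- (u);
\end{tikzpicture}
\caption{Two parallel edges in an apartment}\label{fig}
\end{figure}

\begin{proposition}\label{cuntz}
Let $\Gamma$ be of Tits type and fix $\xi\in D$. The $q$ elements
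\[
s_\eta=\sum_{x\in P}g_{x\xi}^{-1}\,p_{x\eta},\qquad \eta\in D\setminus\{\xi\},
\]
are isometries with $\sum_\eta s_\eta s_\eta^*=\id$. Hence $(q-1)[\id]=0$.
\end{proposition}

\begin{proof}
Consider the partial isometries $g_{x\xi}^{-1}p_{x\eta}$. For fixed $\eta$, their initial projections add up to $\id$, by (\ref{vertex}). For fixed $x$, their final projections add up to $p_{x\xi^{q+1}}$, by (\ref{rh}). So all the final projections together add up to $\id$, and in particular they are orthogonal. This proves the first assertion, which gives $q[\id]=[\id]$.
\end{proof}

\section{The algebra $\fk B$}\label{lower}

In this section $\Gamma$ is any $\widetilde A_2$ group. Let $X$ be the set of pairs $(\omega,h)$, where $h$ is a height function for $\omega$. We often write just $h$ for such a pair. Topologize $X$ by identifying it with $\Omega\times\bb Z^2$ through $(\omega,h)\mapsto(\omega,h(o))$. The group $\Gamma$ acts on $X$ by $\gamma(\omega,h)=(\gamma\omega,h\circ\gamma^{-1})$, and $\bb Z^2$ acts by adding constants to $h$. These actions commute, and they are continuous by (B3). Put
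\[
\fk B=C_0(X)\rtimes\Gamma,
\]
and define a measure on $X$ by
\[
\mu(E\times\{k\})=(q+1)N\,q^{-2\sigma(k)}\,\nu_o(E).
\]
By (B1) and (B4), every compact open subset of $X$ has measure in $\bb Z[1/q]$. Moreover $\mu$ is $\Gamma$-invariant. Indeed, if $h(\gamma^{-1})$ has a constant value $l$ on $E\times\{k\}$, then $\gamma(E\times\{k\})=\gamma E\times\{l\}$, and (B4) gives
\[
\nu_o(\gamma E)=\nu_{\gamma^{-1}}(E)=q^{2\sigma(l-k)}\nu_o(E).
\]

\begin{lemma}\label{AF}
The group $K_1(\fk B)$ is zero, and $K_0(\fk B)$ is generated by the classes $[\chi_U]$ with $U\subset X$ compact and open. There is a homomorphism $\tau:K_0(\fk B)\to\bb Z[1/q]$ such that $\tau[\chi_U]=\mu(U)$.
\end{lemma}

\begin{proof}
The elements $\gamma\chi_U$ span a dense $*$-subalgebra $\fk B_0$ of $\fk B$. We show that any finitely many of them, say $\gamma_i\chi_{U_i}$, lie in a finite dimensional subalgebra.

Let $W=\bigcup_i(U_i\cup\gamma_iU_i)$, and take $n\in\bb Z^2$ with both coordinates large. For $(\omega,h)\in W$, let $\kappa(h)\in\Gamma$ be the vertex of height $n$ in $[o,\omega)$. The map $\kappa$ is locally constant, so it has finite range. For $h\in U_i$, the vertex of height $n$ in $[\gamma_i^{-1},\omega)$ is $\gamma_i^{-1}\kappa(\gamma_ih)$. Now $[o,\omega)$ and $[\gamma_i^{-1},\omega)$ have a common vertex $w$, and so they have the same vertex at every height $\ge h(w)$. The same $w$, with the same height, serves throughout a neighbourhood of $h$. By compactness, $n$ can be chosen so that
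\begin{equation}\label{equiv}
\kappa(\gamma_ih)=\gamma_i\kappa(h)\qquad\text{for all $i$ and all } h\in U_i .
\end{equation}

Let $C$ range over the atoms of the finite Boolean ring generated by the compact open sets $\delta^{-1}\{h\in U_i:\kappa(h)=\delta\}$, $\delta\in\kappa(W)$. Call a pair $(\delta,C)$ \textit{admissible} if $\delta C\subset W$ and $\kappa=\delta$ on $\delta C$. There are finitely many admissible pairs, and distinct ones give disjoint sets $\delta C$. Therefore the elements
\[
\delta\chi_C\,\epsilon^{-1},\qquad (\delta,C)\text{ and }(\epsilon,C)\text{ admissible},
\]
are matrix units for a finite dimensional $*$-algebra $\fk F$, and the diagonal ones are the projections $\chi_{\delta C}$. Each $U_i$ is a disjoint union of sets $\delta C$ with $(\delta,C)$ admissible. For these, $(\gamma_i\delta,C)$ is admissible by (\ref{equiv}), so that $\gamma_i\chi_{\delta C}=(\gamma_i\delta)\chi_C\,\delta^{-1}\in\fk F$. Thus $\gamma_i\chi_{U_i}\in\fk F$.

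It follows that $\fk B_0$ is the directed union of the algebras $\fk F$, whence $K_*(\fk B)=\varinjlim K_*(\fk F)$. This proves the first two assertions. Since $\mu$ is invariant, $\sum_\gamma f_\gamma\gamma\mapsto\int f_1\,d\mu$ is a trace on $\fk B_0$. It induces compatible homomorphisms on the groups $K_0(\fk F)$, and $\tau$ is their limit.
\end{proof}

Recall the Pimsner-Voiculescu theorem \cite{pv}: for an automorphism $\alpha$ of a $C^*$-algebra $\fk D$, with inclusion $\iota:\fk D\to\fk D\rtimes_\alpha\bb Z$, there is an exact sequence
\[
K_0(\fk D)\xrightarrow{1-\alpha_*}K_0(\fk D)\xrightarrow{\ \iota_*\ }K_0(\fk D\rtimes_\alpha\bb Z)\longrightarrow K_1(\fk D).
\]

\begin{proposition}\label{bound}
If $m[\id]=0$ in $K_0(\fk A_\Gamma)$, then $q-1$ divides $3m$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the automorphisms of $\fk B$ induced by the standard generators of $\bb Z^2$, and put
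\[
\fk C=C_0(X)\rtimes(\Gamma\times\bb Z^2)=(\fk B\rtimes_\alpha\bb Z)\rtimes_\beta\bb Z .
\]
Let $p=\chi_{\Omega\times\{0\}}$, and let $t_n$ be the unitary corresponding to $n\in\bb Z^2$. Since $\sum_nt_npt_n^*=1$ strictly, the finite sums $\widetilde\gamma=\sum_np\,\gamma t_n\,p$ satisfy $\widetilde\gamma\widetilde\delta=\widetilde{\gamma\delta}$. They form a unitary representation of $\Gamma$ in $p\fk Cp$, which implements the action on $C(\Omega)=C(\Omega\times\{0\})$. So there is a homomorphism $\fk A_\Gamma\to\fk C$ sending $\id$ to $p$, and $m[p]=0$ in $K_0(\fk C)$.

Since $K_1(\fk B)=0$, the map $\iota_*:K_0(\fk B)\to K_0(\fk B\rtimes_\alpha\bb Z)$ is onto. The exact sequence for $\beta$ therefore gives $\iota_*(m[p])=\iota_*(1-\beta_*)b$ for some $b\in K_0(\fk B)$. The exact sequence for $\alpha$ then gives $a\in K_0(\fk B)$ with
\[
m[p]=(1-\alpha_*)a+(1-\beta_*)b .
\]
Now $\tau\alpha_*=\tau\beta_*=q^{-2}\tau$, as one sees on the generators $[\chi_U]$. Applying $\tau$, we get
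\[
m(q+1)N\in(q^2-1)\,\bb Z[1/q].
\]
Hence $q-1$ divides $mN$. Finally, $N\equiv3\pmod{q-1}$.
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{main}]
The order $m$ of $[\id]$ divides $q-1$, by Proposition \ref{cuntz}, and $q-1$ divides $3m$, by Proposition \ref{bound}. Since $3$ does not divide $q-1$, it follows that $m=q-1$.
\end{proof}

\begin{remark}
The theorem is proved in \cite{kr} for every triangle presentation which is invariant under a Singer group $S$, that is, a cyclic group of collineations acting regularly on $P$. The proof above covers this case too. Fix $(x,y,z)\in\cl T$, and in Proposition \ref{cuntz} use the isometries $\sum_{s\in S}g_{sy}^{-1}p_{sy'}$, where $y'\in\lambda(x)\setminus\{y\}$.
\end{remark}

\begin{remark}\label{credit}
Summation over a Singer orbit of triples is used in both \cite{vd} and \cite{kr}. In $K_0$, relation (\ref{rh}) is the difference of two relations from \cite{kr}, recalled in (\ref{two}) below. Proving it directly removes the need for the auxiliary group $A_{\cl T}$, the minimal boundary, the module of coinvariants and the preliminary bound $q^2-1$.

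The plan of passing to a crossed product of an AF algebra by $\bb Z^2$ is due to Robertson and Steger \cite{rs2,rs3}, who also note that two applications of the Pimsner-Voiculescu sequence can replace their spectral sequence. They obtain the AF algebra from the Cuntz-Krieger structure. Here Lemma \ref{AF} obtains it directly from the building, and $\tau$ replaces the homomorphism defined on a matrix cokernel in \cite[Section 8]{rs3}. The space $X$ is a skew product, of the kind used for Deaconu-Renault groupoids in \cite[Section 6]{fkps}.
\end{remark}

\subsection{The case $q\equiv1\pmod3$}\label{extra}

Write $a_x=[p_x]\in K_0(\fk A_\Gamma)$. The edges of a chamber point in the three directions available to directed edges of an apartment. So (B2) shows that the sets $\Omega(v,w)$ attached to these three edges partition $\Omega$. This gives the first of the following relations, and the second then follows from (\ref{rh}):
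\begin{equation}\label{two}
a_x+a_y+a_z=[\id]\quad((x,y,z)\in\cl T),\qquad a_x+\sum_{y\in\lambda(x)}a_y=[\id]\quad(x\in P).
\end{equation}
Summing the second over $x$ gives $(q^2-1)[\id]=0$, so $[\id]$ has finite order. The next computation is an integral analogue of the one in Garland's method \cite{zuk}.

\begin{proposition}\label{square}
Suppose that $\cl T$ has no triple of the form $(x,x,x)$, and let $m$ be the order of $[\id]$. Then $3m^2$ divides $(q-1)^2(q+1)$.
\end{proposition}

\begin{proof}
Put $t=1/m$. Since $\bb Q/\bb Z$ is divisible, some homomorphism $K_0(\fk A_\Gamma)\to\bb Q/\bb Z$ sends $[\id]$ to $t+\bb Z$. Let $f(x)\in\bb Q$ represent the image of $a_x$. By (\ref{vertex}) and (\ref{two}), the numbers
\[
r=\sum_{x\in P}f(x)-t,\quad r_x=f(x)+\sum_{y\in\lambda(x)}f(y)-t,\quad r_{xyz}=f(x)+f(y)+f(z)-t
\]
are integers, where $(x,y,z)\in\cl T$ in the last case. Put $F=\sum_xf(x)$, $Q=\sum_xf(x)^2$ and $R=\sum_x\sum_{y\in\lambda(x)}f(x)f(y)$. Each point lies on $q+1$ lines, two points lie on one line, and $\cl T$ is cyclically invariant. Therefore
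\begin{align*}
r^2&=F^2-2Ft+t^2,\\
\textstyle\sum_Pr_x^2&=(q+1)Q+2R+F^2-2(q+2)Ft+Nt^2,\\
\textstyle\frac13\sum_{\cl T}r_{xyz}^2&=(q+1)Q+2R-2(q+1)Ft+\tfrac13(q+1)Nt^2 .
\end{align*}
All three are integers, the last because cyclic permutations act freely on $\cl T$. Their alternating sum is $\bigl(1-N+\frac13(q+1)N\bigr)t^2=(q-1)^2(q+1)/(3m^2)$.
\end{proof}

\begin{corollary}
If $\Gamma$ is of Tits type and $q\equiv1\pmod3$, then $[\id]$ has order $(q-1)/3$ in $K_0(\fk A_\Gamma)$.
\end{corollary}

\begin{proof}
By Propositions \ref{cuntz} and \ref{bound}, the order is $q-1$ or $(q-1)/3$. The trace of $1$ is $3$, which is nonzero in $\bb F_q$, so $\cl T$ has no triple $(x,x,x)$. Since $3$ does not divide $q+1$, Proposition \ref{square} excludes $q-1$.
\end{proof}

\end{document}
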